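# Loss-tolerant quantum key distribution with uncharacterized modulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast modulators change the shape of a light pulse as well as its polarization. In quantum key distribution (QKD), this takes the signals out of a qubit space, and a security proof that allows a state infidelity $q$ can certify no key once the transmittance $\eta$ falls to $q$. Here we remove this ceiling by placing three or four binary modulators in parallel arms and letting the parity of their drive bits select the BB84 basis. We prove that the single-photon emission is then exactly basis independent for arbitrary unknown waveforms, and that three arms are necessary. We derive a composable finite-key bound against coherent attacks that tends to the decoy-state BB84 rate at the observed error rates. For $q=2.7\times10^{-3}$, the asymptotic rate is at least $0.33\eta$ at every loss, whereas bounds based on fidelity vanish beyond 25.7 dB. Splitting each drive bit into $m$ shares suppresses the basis dependence caused by crosstalk and memory to order $2m$. All results are theoretical.

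---

Silicon photonics has become a leading platform for QKD transmitters. Bunandar *et al.* used a silicon polarization encoder to distill 106 kbps over a deployed 43-km fiber, with security against collective attacks [1], and a silicon transmitter has since exceeded 100 Mbps over 10 km [2]. The analysis of Ref. [1] is the loss-tolerant method [3], which requires the single-photon states to lie in a qubit space. This fails in general when the applied phase varies during the pulse. Gnanapandithan, Qian, and Lo measured such variation, inferred infidelities up to $2.7\times10^{-3}$, and calculated a loss of about 70% in secure distance for measurement-device-independent QKD [4]. The issue is relevant to Ref. [1], where 400-ps drive pulses modulate 800-ps optical pulses.

One response is to bound the deviation from the ideal states and pay for it in privacy amplification [5–8], or to bound the total information leaked [9]. Another is to prepare the states passively [10] or by phase feed-forward [11], assuming that interfering laser pulses overlap perfectly in mode. A third uses the independence of separately modulated pulses in place of their characterization [12]. That idea is the closest to ours, but its key rate is quadratic in $\eta$.

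Here we show that an actively modulated BB84 transmitter can keep the full decoy-state rate with no knowledge of its encoder's waveforms. Koashi and Preskill proved that BB84 is secure for any source whose average state does not depend on the basis [13]. Our contribution is an encoder whose wiring enforces this condition exactly. We give its finite-key analysis, and we show how to make the departures from its wiring assumption small to any chosen order.

## Results

### Parity-encoded transmitter

Alice splits a laser pulse into parallel arms, modulates arm $j$ with a bit $x_j=\pm1$, and recombines the light into one fiber. With four arms, the intended output is

$$
\psi_x^{\rm ideal}=\tfrac12\left[(x_1+ix_2)|H\rangle+(x_3+ix_4)|V\rangle\right].\tag{1}
$$

The ratio of the $V$ and $H$ amplitudes is

$$
\tfrac12\left[(x_1x_3+x_2x_4)+i(x_1x_4-x_2x_3)\right].
$$

Let $\chi(x)=\prod_jx_j$ be the parity of the word $x$.

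- If $\chi=+1$, the ratio is $x_1x_3$. These diagonal polarizations form our $Z$-basis, with bit value $x_1x_3$.
- If $\chi=-1$, the ratio is $ix_1x_4$. These circular polarizations form our $X$-basis, with bit value $x_1x_4$.

Alice chooses a basis and then draws $x$ uniformly among the words of that parity. Fixing $x_4=1$ gives a version with three modulators and eight words.

Equation (1) is the output of a telecom dual-polarization IQ modulator under binary drive. Honz *et al.* used such a device for BB84, but held the I and Q inputs fixed and modulated a relative phase [14]. The four separate drives are essential here.

Suppose that the optics are linear, that each modulator responds only to its own bit, and that no light path crosses two modulators. The actual output mode is then *additive*:

$$
\psi_x=u_0+\sum_{j=1}^{L}u_j(x_j),\qquad \|\psi_x\|\le1 .\tag{2}
$$

The vectors $u_0$ and $u_j(\pm1)$ are arbitrary elements of the full space of polarization, time, frequency, and spatial modes. Equation (2) therefore covers limited bandwidth, chirp, skew, phase-dependent loss, finite extinction, and unequal splitting, all of any size. The vectors may change between rounds in a way known to Eve, provided that the changes are independent of Alice's settings.

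We make the usual assumptions on the rest of the transmitter. Each pulse is an independently phase-randomized coherent state of amplitude $\sqrt{\mu_k}\,\psi_x$, so the decoy setting $k$ does not change the mode. Nothing else leaks the settings. Alice needs to know only the ratios of the intensities and an upper bound on her output power.

Such a pulse can be obtained by a fixed channel from $n$ copies of

$$
\sigma_x=|\psi_x\rangle\langle\psi_x|+(1-\|\psi_x\|^2)\,|\varnothing\rangle\langle\varnothing| ,\tag{3}
$$

where $n$ is Poisson distributed with mean $\mu_k$ and $|\varnothing\rangle$ denotes a lost photon. We call $n$ the photon number and give all $n$ copies to Eve. Let $\rho_Z$ and $\rho_X$ be the averages of $\sigma_x$ over the words of each basis.

**Theorem 1.** *(a) For an additive encoder with $L\ge3$ binary arms and the basis given by parity, $\rho_Z=\rho_X$ for every choice of the vectors in Eq. (2).*

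*(b) Consider any additive encoder with finitely many drive levels per arm, in which the two bases use disjoint sets of words. If $\rho_Z=\rho_X$ for every choice of the vectors, then the encoder has at least three modulated arms and uses at least eight words.*

Part (a) has a short proof. Expanding Eq. (3) gives a sum of terms, each depending on at most two drive bits. Any two of $L\ge3$ bits remain uniformly distributed when the parity is fixed. Each term therefore has the same average in both bases. Part (b) is proved in Methods.

The photon may thus occupy a different temporal mode for every word, and it still carries no information about the basis.

### Composable secret key generation

Alice sends $N$ pulses, choosing intensities $\mu_1>\mu_2>\mu_3\ge0$ with probabilities $p_k$ [15]. Both parties choose basis $b$ with probability $\pi_b$. Bob uses a standard polarization analyzer with threshold detectors, and the key is extracted from his $Z$-basis bits (see Methods). For intensity $k$, let $D_k$ be the number of detections when both chose $Z$, and $C_k$ the number of errors when both chose $X$.

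To cover crosstalk later, we allow a residual basis dependence. We assume that in every round

$$
2-2\left\|\sqrt{\rho_Z}\sqrt{\rho_X}\right\|_1\le d^2 .\tag{4}
$$

By Theorem 1, an additive encoder has $d=0$.

Define

$$
\tau_1=\sum_kp_k\mu_ke^{-\mu_k},\qquad w_k=\frac{\tau_1e^{\mu_k}a_k}{p_k},\qquad w_k'=\frac{\tau_1e^{\mu_k}a'_k}{p_k},
$$

$$
a_k=-\frac{\mu_i+\mu_j}{(\mu_k-\mu_i)(\mu_k-\mu_j)},\qquad (a'_1,a'_2,a'_3)=\frac{(0,1,-1)}{\mu_2-\mu_3},
$$

where $\{i,j,k\}=\{1,2,3\}$. Before the run, fix $\theta,\theta',\alpha,\beta,t>0$ such that $1+\theta w_k>0$ and $1-\theta'w_k'>0$ for all $k$, and

$$
\pi_X(1-e^{-\beta})=(1+t)\,\pi_Z(e^\alpha-1).\tag{5}
$$

With $\Lambda=\ln(48/\varepsilon_{\rm sec}^2)$, the parties compute

$$
s^L=\frac{\sum_kD_k\ln(1+\theta w_k)-\Lambda}{\theta},\qquad
v^U=\frac{\Lambda-\sum_kC_k\ln(1-\theta'w'_k)}{\theta'},\tag{6}
$$

$$
e_{\rm ph}^U=\frac{\beta v^U+\Lambda+N\tau_1\pi_Z(e^\alpha-1)(1+1/t)\,d^2}{\alpha\,s^L}.\tag{7}
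$$

When $d=0$, they may take $t=0$ and omit the last term in the numerator.

**Theorem 2.** *Let $h$ be the binary entropy and $\lambda_{\rm EC}$ the number of bits disclosed in error correction. The protocol that outputs*

$$
\ell=\left\lfloor s^L\left[1-h(e^U_{\rm ph})\right]-\lambda_{\rm EC}-\left\lceil\log_2\frac1{\varepsilon_{\rm cor}}\right\rceil-2\log_2\frac1{\varepsilon_{\rm sec}}\right\rfloor\tag{8}
$$

*bits, and aborts unless $s^L>0$, $0\le e_{\rm ph}^U<1/2$, and $\ell>0$, is $\varepsilon_{\rm cor}$-correct and $\varepsilon_{\rm sec}$-secret against coherent attacks.*

For $d=0$, no property of the waveforms enters Eq. (8). In the limit of long blocks, weak decoys, and efficient basis choice, the rate per pulse is

$$
R=\mu e^{-\mu}Y_1\,[1-h(e_1)]-Q\,h(E).\tag{9}
$$

Here $\mu=\mu_1$, $Y_1$ is the single-photon yield, $e_1$ is the single-photon $X$-basis error rate, and $Q$ and $E$ are the $Z$-basis gain and error rate. This is the formula for an ideal decoy-state transmitter [15]. A distorted waveform costs only the errors and the power loss that it visibly causes.

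For example, take a pure-loss channel with no dark counts. Let $\nu$ be the mean of $\|\psi_x\|^2$, and suppose that in each basis at most a fraction $q\le1/2$ of the mean power reaches the wrong analyzer port. This holds if each normalized state has infidelity at most $q$. Then

$$
R\ \ge\ \eta\nu\mu\left\{e^{-\mu}[1-h(q)]-h(q)\right\}\qquad\text{for every }\eta .\tag{10}
$$

For $q=2.7\times10^{-3}$ and $\nu=\mu=1$, this gives $R\ge0.33\eta$. A perfect encoder gives $0.37\eta$.

### Crosstalk and memory

Additivity can fail if a modulator responds to another arm's drive signal or to earlier bits. We suppress both effects by masking, a technique from classical side-channel protection [16].

Place $m$ sign modulators in series in each of the four arms, with drive bits $y_{j,l}=\pm1$ and $x_j=\prod_ly_{j,l}$. Alice draws the $4m$ bits uniformly, subject to their total parity. The output mode is

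$$
\psi_y=\sum_{j=1}^4M_{j,m}\cdots M_{j,1}f_j,\qquad \|M_{j,l}\|\le1,\quad\sum_j\|f_j\|\le A,\quad\|\psi_y\|\le1,
$$

where the input vectors $f_j$ do not depend on the drive bits. The ideal encoder has $A=2$.

Each transfer operator $M$ may depend on its own current bit in any way. It may also depend on *foreign* bits, meaning the other bits of this round and all bits of the previous $\xi$ rounds. Expand it in the foreign bits as $M=\sum_BM_B\prod_{i\in B}y_i$. We say that the disturbance has strength $\kappa$ if

$$
\sum_{|B|=s}\max\|M_B\|\le\frac{\kappa^s}{s!}\qquad(s\ge1),\tag{11}
$$

with the maximum taken over the modulator's own bit. For example, a stray phase $\sum_i\vartheta_iy_i$ with arbitrary time profiles $\vartheta_i$ satisfies Eq. (11) with $\kappa=\sum_i\sup|\vartheta_i|$.

**Theorem 3.** *Divide the rounds into $\xi+1$ classes by their index modulo $\xi+1$, and distill each class separately. Theorem 2 holds for each class with*

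$$
d^2=(2+4A^2e^\gamma)\left(\frac{2m\kappa}{\gamma}\right)^{2m}\exp\!\left[2A^2\mu_1\xi\,(e^\gamma-1)\right]\tag{12}
$$

*for any $\gamma\ge2m\kappa$. The concatenated key is $(\xi+1)\varepsilon_{\rm cor}$-correct and $(\xi+1)\varepsilon_{\rm sec}$-secret.*

For fixed $m$ and $\xi$, therefore, $d^2=O(\kappa^{2m})$. Asymptotically, Eq. (7) replaces $e_1$ by $(\sqrt{e_1}+d/\sqrt{Y_1})^2$, so the penalty is small while $Y_1\gg d^2$.

Without memory, the choice $\gamma=2m$ gives $d^2=(2+4A^2e^{2m})\kappa^{2m}$, which falls exponentially in $m$ for $\kappa<1/e$. For $A=2$ and $\kappa=0.01$, it equals $8.8\times10^{-6}$ at $m=2$ and $6.5\times10^{-9}$ at $m=3$. The dependence of each modulator on its own bit remains unrestricted.

### Performance on lossy links

The following form of the unambiguous-discrimination attack [17] shows what Eq. (10) overcomes.

**Proposition 4.** *Suppose that a transmitter emits phase-randomized coherent states in unit modes $\psi_s$, whose Gram matrix has least eigenvalue $\lambda>0$. If Eve controls a channel of transmittance $\eta\le\lambda$, no secret key is possible for any choice of intensities.*

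A proof that knows only an infidelity bound $q$ must cover the states

$$
\psi_s=\sqrt{1-q}\,\psi_s^{\rm ideal}+\sqrt q\,|s\rangle ,
$$

where the $|s\rangle$ are orthonormal side-channel modes. These have $\lambda\ge q$. No such proof, however tight, can therefore certify a key for $\eta\le q$. For $q=2.7\times10^{-3}$ the ceiling is 25.7 dB, whereas Eq. (10) remains linear in $\eta$ beyond it.

Full characterization does not rescue the three-state encoder of Ref. [1]. Suppose that it applies the phases $0$ and $\pm(\pi/2+\phi)$, where the ripple $\phi$ is symmetrically distributed over the pulse energy. If the ripple causes a bit error rate $e_w$, then (see Methods)

$$
\lambda\ge\tfrac89\,e_w(1-e_w)(1-2e_w)^2 .\tag{13}
$$

The intercity link of Ref. [1] had 16.4 dB of loss and 30% detector efficiency, so $\eta=6.87\times10^{-3}$. When detector loss is assigned to the channel, a ripple error of 0.9% would already exclude a key. The waveforms of that experiment were not reported, and we do not claim that it had this ripple.

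We now evaluate Eq. (8) by hand for the parity encoder with the parameters of that link:

- $N=2.81\times10^{11}$ pulses in 450 s, with $\pi_Z=15/32$ and $\pi_X=1/32$;
- $\mu_k=(0.5,\,0.03,\,0.015)$ and $p_k=(2/3,\,2/9,\,1/9)$;
- $E=2.82\%$ and $\varepsilon_{\rm sec}=\varepsilon_{\rm cor}=10^{-10}$.

We use the hypothetical counts $D_k=N\pi_Zp_k\eta\mu_k$ and $C_k=EN\pi_Xp_k\eta\mu_k$. With $d=0$, $\theta=4\times10^{-5}$, and $\theta'=\alpha=10^{-3}$, Eqs. (6) and (7) give

$$
s^L=1.852\times10^8,\qquad v^U=4.71\times10^5,\qquad e^U_{\rm ph}=3.87\% .
$$

Charging error correction on all sifted bits gives $\lambda_{\rm EC}=1.15\,h(E)\sum_kD_k=6.59\times10^7$. The result is $\ell=7.56\times10^7$ bits, or 168 kbps.

Reference [1] reported 106 kbps, revised to 157 kbps in its journal version. Our figure is a value of the bound and not a measurement. It holds against coherent attacks, and it would hold even if all of the observed errors came from waveform distortion.

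## Discussion

Table I compares our result with earlier treatments of encoder imperfections. To our knowledge, this is the first directly modulated BB84 transmitter shown to keep the ideal decoy-state rate formula at every loss with arbitrary encoder waveforms.

| Reference | Assumption on the encoding | Behavior at high loss |
|---|---|---|
| Loss-tolerant method [1,3] | Known states in an exact qubit space | Linear in $\eta$; no key for $\eta\le\lambda$ if the assumption fails |
| Imperfect-source proofs [5–8] | Deviation from reference states bounded by $q$ | No key for $\eta\le q$ |
| Independent pulses [12] | Independence and photon-number bounds | Quadratic in $\eta$ |
| Passive and feed-forward sources [10,11] | Perfect mode overlap of the interfering pulses | Linear in $\eta$ |
| This work, Theorems 1 and 2 | Additive arms, arbitrary waveforms | Linear in $\eta$, with the rate of Eq. (9) |
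| This work, Theorem 3 | Crosstalk and memory of strength $\kappa$ | Close to Eq. (9) for $\eta\gg d^2=O(\kappa^{2m})$ |

**Table I.** Source assumptions and high-loss behavior, neglecting dark counts.

The result has limits. We have built no device, and we do not improve on measured rate records such as Ref. [2]. The encoder needs a different layout from the chip of Ref. [1]. The decoy analysis requires phase randomization, which the preprint of Ref. [1] states was not applied, and an intensity modulator that preserves the pulse mode. Trojan-horse light and detector side channels are outside our model. Because the key is taken from Bob's bits, Eq. (8) also omits the usual small contribution from vacuum pulses.

Within these limits, the task of certifying an encoder changes. One no longer has to measure its output modes to a precision set by the channel loss. One has to bound how strongly each modulator responds to foreign drive bits, and masking relaxes the precision needed for that bound.

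## Methods

### Protocol description

1. *Preparation.* In each of $N$ rounds, Alice independently chooses an intensity and a basis. She draws a uniform word of the corresponding parity and sends the pulse.
2. *Measurement.* Bob measures in a random basis. He assigns a random bit to a double click.
3. *Sifting.* After all rounds, the parties announce the bases, intensities, and detection flags over an authenticated channel. They also announce their bits for the rounds in which both chose $X$.
4. *Parameter estimation.* They compute Eqs. (6)–(8), with $\lambda_{\rm EC}$ fixed by the announced data, and abort if required.
5. *Postprocessing.* Alice corrects her $Z$-basis string to Bob's, using a transcript of $\lambda_{\rm EC}$ bits. Bob sends a two-universal hash of $\lceil\log_2(1/\varepsilon_{\rm cor})\rceil$ bits, and they abort if Alice's hash differs. Otherwise they apply a second two-universal hash to obtain $\ell$ bits.

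Bob's detectors are memoryless. They have equal efficiencies in every mode and equal, independent dark counts. Their common loss is assigned to the channel.

The squashing theorem [18] states that the active BB84 measurement on a single pair of polarization modes, with random assignment of double clicks, equals a basis-independent channel followed by an ideal qubit measurement. The channel outputs either a qubit or a no-detection flag.

The theorem extends to many modes. Measure the number $n$ of arriving photons and discard their other degrees of freedom, leaving a state on $(\mathbb C^2)^{\otimes n}$. The single-click projectors are supported on the symmetric subspace. On that subspace apply the squashing channel. On its complement a double click is certain, so output a maximally mixed qubit. Dark counts add depolarization, or a random bit when $n=0$, equally in both bases.

A passive 50:50 receiver that discards clicks in both bases is also covered. All $n$ photons enter either analyzer with the same probability $2^{-n}$, so an accepted event is an active measurement in a uniformly random basis.

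### Security analysis

We prove Theorem 2 for any source that emits independent rounds, with Poisson photon number $n$, whose state given $n$ and the word does not depend on $k$, and which satisfies Eq. (4). Correctness follows from the verification hash. Secrecy means

$$
\tfrac12\|\rho_{KE}-\omega_K\otimes\rho_E\|_1\le\varepsilon_{\rm sec},
$$

where $\omega_K$ is uniform, the state is restricted to acceptance, and the distance is averaged over the key length. The argument follows the complementarity approach [13,19], with a basis-dependence term in the spirit of the quantum coin [20].

*Virtual experiment.* In a single-photon round, Alice may prepare a purification $\Psi_b$ of $\rho_b$ and obtain her word later by measuring the purifying register $F$. By Uhlmann's theorem and Eq. (4), the purifications can be chosen so that $\Delta=\Psi_Z-\Psi_X$ has $\|\Delta\|^2\le d^2$. Let $\{\Pi_0,\Pi_1\}$ be the projective measurement on $F$ that yields Alice's bit when the state is $\Psi_X$.

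In the virtual experiment, Alice uses this measurement in every single-photon round, and Bob measures every qubit in $X$. Among the detected single-photon rounds, define three counts:

- $s$ is the number in which both chose $Z$;
- $P$ is the number of disagreements in those $s$ rounds;
- $v$ is the number of disagreements when both chose $X$.

Put $\varepsilon_0=e^{-\Lambda}=\varepsilon_{\rm sec}^2/48$.

*Decoy bounds.* The sum $\sum_ka_k\mu_k^n$ equals $p'(0)$, where $p$ is the quadratic that interpolates $z^n$ at the three intensities. For $n\le2$ this is $\delta_{n1}$. For $n\ge3$, the function $nz^{n-1}-p'(z)$ is convex on $z\ge0$ and has two positive zeros by Rolle's theorem, so $p'(0)\le0$. Also, $\sum_ka'_k\mu_k^n\ge\delta_{n1}$ by inspection. Both sums equal 1 at $n=1$.

Let $p(k|n)\propto p_ke^{-\mu_k}\mu_k^n$ be the distribution of the intensity given the photon number. The preceding inequalities give

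$$
\sum_kp(k|n)\,w_k\le\delta_{n1}\le\sum_kp(k|n)\,w_k' .
$$

Conditioned on all photon numbers, bases, and outcomes, the intensities are independent with these distributions. Hence

$$
\mathbb E\prod_k(1+\theta w_k)^{D_k}\le e^{\theta s},\qquad
\mathbb E\prod_k(1-\theta'w'_k)^{C_k}\le e^{-\theta'v}.
$$

By Markov's inequality, each of the events $s<s^L$ and $v>v^U$ has probability at most $\varepsilon_0$.

*Phase errors.* Eve's attack and Bob's virtual measurement together form a POVM $\{G_{\mathbf o}\}$ on all emitted systems, with outcomes $\mathbf o\in\{0,1,\varnothing\}^N$. For one round, let $\bar\sigma$ be the average emitted state, and let

$$
\rho_b^{\,o}=\mathrm{Tr}_F\big(\Pi_o|\Psi_b\rangle\langle\Psi_b|\big).
$$

Since the rounds are prepared independently,

$$
\mathbb E\,e^{\alpha P-\beta v}=\sum_{\mathbf o}\mathrm{Tr}\Big[G_{\mathbf o}\bigotimes_{r=1}^NW^{(r)}_{o_r}\Big],
$$

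where $W_\varnothing=\bar\sigma$ and, for $o=0,1$,

$$
W_o=\bar\sigma+\tau_1\left[\pi_Z(e^\alpha-1)\rho_Z^{\,1-o}-\pi_X(1-e^{-\beta})\rho_X^{\,1-o}\right].
$$

Each $W_o$ is positive, because it is a sum of states with positive weights. The operator inequality

$$
|\Psi_Z\rangle\langle\Psi_Z|\le(1+t)|\Psi_X\rangle\langle\Psi_X|+(1+1/t)|\Delta\rangle\langle\Delta|
$$

and Eq. (5) then give, for all three outcomes,

$$
0\le W_o\le S:=\bar\sigma+\tau_1\pi_Z(e^\alpha-1)(1+1/t)\,\mathrm{Tr}_F|\Delta\rangle\langle\Delta| .
$$

If $d=0$, this holds with $t=0$ and $S=\bar\sigma$. Tensor products preserve the order of positive operators, and $\sum_{\mathbf o}G_{\mathbf o}=\mathbb 1$. As in the standard dual bound for state discrimination, it follows that

$$
\mathbb E\,e^{\alpha P-\beta v}\le\prod_r\mathrm{Tr}\,S^{(r)}\le\exp\!\left[N\tau_1\pi_Z(e^\alpha-1)(1+1/t)d^2\right].
$$

Apply Markov's inequality and combine it with the decoy bounds. Except with probability $3\varepsilon_0$,

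$$
s\ge s^L\quad\text{and}\quad P\le e^U_{\rm ph}s^L \tag{14}
$$

whenever $s^L>0$.

*Privacy amplification.* Let $c$ consist of the announcements of step 3, the photon numbers, and Alice's words in the rounds with $n\ne1$. Its distribution is the same in the real and virtual experiments. Give $c$ to Eve, and fix a value for which step 4 does not abort. Let $\varepsilon_c$ be the conditional probability that Eq. (14) fails. If $s<s^L$, then $\varepsilon_c=1$ and the bound below is trivial, so assume $s\ge s^L$.

Let $\Phi$ be the pure state of Bob's $D=\sum_kD_k$ key qubits, Alice's $s$ registers $F$, and a purifying system $E$ held by Eve. Project onto the virtual outcomes that obey Eq. (14). The resulting subnormalized vector is

$$
\Phi'=\sum_f\sum_{o\in T_f}|o\rangle_X\otimes g_{f,o}.
$$

Here $f$ is Alice's virtual bit string, and the vectors $g_{f,o}$ for different $f$ lie in orthogonal subspaces of $F$. The trace distance between $\Phi$ and $\Phi'$ is at most $\sqrt{\varepsilon_c}$. Counting the allowed strings gives

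$$
|T_f|\le2^{D-s+s\,h(e^U_{\rm ph})}\le2^{D-H},\qquad H=s^L[1-h(e_{\rm ph}^U)].
$$

Measure Bob's qubits in $Z$ and trace out $F$. The Cauchy–Schwarz inequality yields

$$
\rho'_{ZE}\le2^{-H}\,\mathbb 1_Z\otimes\sum_{f,o}\mathrm{Tr}_F|g_{f,o}\rangle\langle g_{f,o}| ,
$$

and the last factor has trace at most one.

Alice's real measurement does not change this marginal. Restricting to one transcript and to acceptance only decreases it. After the transcript and the verification hash are given to Eve, the min-entropy is thus at least

$$
H'=H-\lambda_{\rm EC}-\lceil\log_2(1/\varepsilon_{\rm cor})\rceil .
$$

The leftover hash lemma [21] states that two-universal hashing of a subnormalized state of min-entropy $H'$ to $\ell$ bits leaves a distance of at most $\tfrac12 2^{(\ell-H')/2}$ from an ideal key. By Eq. (8), this is at most $\varepsilon_{\rm sec}/2$. Returning from $\Phi'$ to $\Phi$ adds $2\sqrt{\varepsilon_c}$. Averaging over $c$ and using concavity bounds the total by

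$$
2\sqrt{3\varepsilon_0}+\varepsilon_{\rm sec}/2=\varepsilon_{\rm sec}.\qquad\square
$$

*Asymptotic rate.* On a fixed memoryless channel, let $N\to\infty$ with $\theta,\theta',\alpha\propto N^{-1/2}$. Then take $\mu_3=0$ and $\mu_2\to0$. The estimators become derivatives at zero intensity, so

$$
s^L/N\to\tau_1\pi_ZY_1,\qquad v^U/N\to\tau_1\pi_XY_1e_1 .
$$

Equation (7) tends to $(1+t)e_1+(1+1/t)d^2/Y_1$, whose infimum over $t$ is $(\sqrt{e_1}+d/\sqrt{Y_1})^2$. Taking $d=0$ and $p_1,\pi_Z\to1$, with error correction at the Shannon limit, gives Eq. (9).

For Eq. (10), use $Y_1=\eta\nu$, $e_1\le q$, $Q\le\eta\nu\mu$, and $QE\le\eta\nu\mu q$. The error-correction cost $Q\,h(\min\{E,1/2\})$ is nondecreasing in both $Q$ and $QE$, so it is at most $\eta\nu\mu\,h(q)$.

### Minimal encoder

To prove Theorem 1(b), let $P_Z$ and $P_X$ be the distributions of words in the two bases. Choose $u_0=0$, and take the $u_j(a)$ to be mutually orthogonal vectors of equal small norm. The matrix element of $\rho_b$ between $u_j(a)$ and $u_{j'}(a')$ is then proportional to $P_b(x_j=a,\,x_{j'}=a')$.

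The nonzero function $P_Z-P_X$ therefore has vanishing marginals on every set of at most two arms. This is impossible with fewer than three arms.

For the number of words, we use the standard bound for combinatorial trades: a nonzero function whose marginals of order at most $i$ vanish has at least $2^{i+1}$ points in its support. For $i=0$, this holds because the function sums to zero. For $i\ge1$, choose a coordinate in which two support points differ. The two corresponding slices are nonzero and have vanishing marginals of order at most $i-1$, so each has at least $2^i$ support points by induction. Taking $i=2$ gives eight words. $\square$

### Masked encoder

To prove Theorem 3, we use the interleaving argument for correlated sources [22]. Fix one class, and give Eve all settings and all of Bob's systems in the other classes. Group each pulse of the chosen class with the $\xi$ pulses that follow it. Each group depends on the settings of only one round of the class, so the groups form an independent source of the kind covered by Theorem 2.

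It remains to bound $d$. Let $y$ be the $4m$ bits of the chosen round, and let $\Sigma_y$ be the state of its group when that round has one photon. The Fuchs–van de Graaf inequality [23] gives

$$
2-2\|\sqrt{\rho_Z}\sqrt{\rho_X}\|_1\le\|\rho_Z-\rho_X\|_1=2\left\|\mathbb E_y[\chi(y)\Sigma_y]\right\|_1,\tag{15}
$$

where $y$ is uniform in the expectation.

Put $\zeta=\gamma/(2m\kappa)\ge1$. Since $M_\emptyset$ is an average of contractions, Eq. (11) implies

$$
\sum_B\zeta^{|B|}\max\|M_B\|\le e^{\kappa\zeta}.
$$

Expand $|\psi_y\rangle\langle\psi_y|$ over pairs of arms $(j,j')$ and over the sets $B$ of the $2m$ modulator factors. Call $\sum|B|$ the *order* of a term. Each term is an operator depending only on the bits of arms $j$ and $j'$, multiplied by a monomial whose degree is at most the order.

Define the *weight* of an expansion as the sum, over its terms, of the maximal trace norm times $\zeta^{\rm order}$. Weights multiply under tensor products. The expansion above has weight at most $A^2e^\gamma$. Including the lost-photon term of Eq. (3), the chosen pulse has weight at most $1+2A^2e^\gamma$.

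In a later pulse, every bit of $y$ is foreign. Its terms of order zero do not depend on $y$, and the remaining terms of its single-photon state have weight at most $2A^2(e^\gamma-1)$. Collect this state into monomials in $y$, and use their degree as the order. The constant term is an average of states and has trace norm one. The weight is therefore at most $1+2A^2(e^\gamma-1)$. Taking $n$ copies and averaging over the Poisson distribution gives at most $\exp[2A^2\mu_1(e^\gamma-1)]$ for each later pulse.

Finally, at least $2m$ bits of $y$ lie outside arms $j$ and $j'$. A term of $\Sigma_y$ with total order below $2m$ is independent of one of these bits, so its average against $\chi(y)$ vanishes. The remaining terms have total norm at most $\zeta^{-2m}$ times the weight of $\Sigma_y$. Substituting into Eq. (15) gives Eq. (12).

Each class's key is secret even given the data of the other classes. Replacing the keys by ideal ones, one class at a time, adds their secrecy parameters. The correctness parameters add by the union bound. $\square$

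### Attack on linearly independent signals

If $\eta\le\lambda$, the map $\psi_s\mapsto\sqrt\eta\,|s\rangle$ into orthonormal modes is a contraction, so Eve can implement it with passive linear optics. She counts the output photons. Their number is Poisson distributed with mean $\eta\mu_k$, and any nonzero count reveals $s$.

Eve then sends that number of photons in whichever mode Bob expects for setting $s$. This reproduces the honest lossy channel. Given her classical record, Bob's data are independent of Alice's, so no key can be distilled [24]. This proves Proposition 4.

For Eq. (13), take

$$
\psi_s=f\,\big(|H\rangle+e^{is(\pi/2+\phi)}|V\rangle\big)/\sqrt2,\qquad s=0,\pm1,
$$

where $f$ is the normalized pulse envelope. Let $\langle\cdot\rangle$ denote the time average weighted by $|f|^2$. Put $g=\langle\cos\phi\rangle=1-2e_w$ and $b=\langle\sin^2\phi\rangle$, so that $0\le b\le1-g^2$. The symmetry of the ripple gives

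$$
\langle\psi_-|\psi_0\rangle=\langle\psi_0|\psi_+\rangle=\tfrac12(1+ig),\qquad\langle\psi_-|\psi_+\rangle=b .
$$

The Gram determinant is $\tfrac12(1-g^2)(1+b)-b^2$. This is concave in $b$, so it is at least its smaller endpoint value,

$$
\tfrac12g^2(1-g^2)=2e_w(1-e_w)(1-2e_w)^2 .
$$

The two larger eigenvalues sum to at most 3, so their product is at most $9/4$. Dividing the determinant by $9/4$ gives Eq. (13). $\square$
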